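\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\tO}{\tilde{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Cp}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Law}{\operatorname{Law}}

\title{Quasi-stationary distributions at low temperature:\\ the exact range of validity of the hyperdynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

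\begin{document}
\maketitle

\begin{abstract}
Leli\`evre and Nier justified the hyperdynamics algorithm by showing that, up to a partition function and an exponentially small error, the exit event from a metastable domain does not depend on the potential in an inner subdomain. We replace their hypotheses by a geometric condition on an arbitrary smooth potential. This condition is necessary and sufficient for their formula to hold stably, and it allows saddle points on the boundary. We compute the exact exponential size of the error caused by the inner subdomain, and we control the exit point density in relative terms on the whole boundary. We also analyze the path-dependent clock used in practice. For a bias of any size and sign, and a unique global minimum, this clock is exponentially accurate if and only if an explicit connectedness condition holds.
\end{abstract}

\section{Introduction}

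This work concerns the hyperdynamics of Voter \cite{Vot}, which speeds up the exit from a metastable state by changing the potential inside it. Section~\ref{s.pb} recalls the problem and what is known about it. Section~\ref{s.simple} presents the results for a single well.

\subsection{Exit events and the hyperdynamics}\label{s.pb}

Consider the overdamped Langevin dynamics
$$dX_t=-\nabla f(X_t)\,dt+\sqrt{2\beta^{-1}}\,dB_t,$$
with generator $L=\beta^{-1}\Delta-\nabla f\cdot\nabla$, and its exit time $\tau$ from a bounded domain $\Om_+$. Let $\lambda$ be the first Dirichlet eigenvalue of $-L$, and $v>0$ the eigenfunction. The quasi-stationary distribution (QSD) is the probability $\nu$ proportional to $ve^{-\beta f}dx$. If $X_0\sim\nu$, then $\tau$ is exponential with parameter $\lambda$ and is independent of $X_\tau$ \cite{LLLP}. We write $\pi$ for the law of $X_\tau$.

The algorithm simulates the process $X^g$ associated with a biased potential $g=f+\delta f$, where $\delta f$ vanishes outside a subdomain $\Om_-$. A superscript $g$ will refer to this process. Its exit time $\tau^g$ is converted into a physical time, either $\mathsf B\tau^g$ or $\theta$, where
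\begin{equation}\label{e.clocks}
\mathsf B=\frac{Z}{Z^g},\qquad Z=\int_{\Om_+}e^{-\beta f}dx,\qquad
\theta=\int_0^{\tau^g}e^{\beta\,\delta f(X^g_t)}\,dt .
\end{equation}
The clock $\theta$ is the one used in simulations. It is related to $\mathsf B\tau^g$ by a heuristic ergodic argument \cite[Section 4]{Lel}.

The main theorem of Leli\`evre and Nier \cite[Theorem 2.4]{LN} states that, up to exponentially small errors, $\lambda Z$ and $\pi$ depend only on the values of $f$ in the shell $\Om_+\setminus\overline{\Om_-}$. This justifies the constant factor $\mathsf B$. Their hypotheses exclude critical points in the closed shell, require $\partial_nf>0$ on $\partial\Om_-$, and put all critical values below $\min_{\partial\Om_+}f$. Two further hypotheses bear on the spectra and eigenfunctions of auxiliary Witten Laplacians. The case of saddle points on $\partial\Om_+$ is raised as a question in \cite[Remark 2.5]{LN}.

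For Morse functions, Eyring--Kramers formulas for $\lambda$ and $\pi$ have since been proved in \cite{DLLN1,DLLN2}, and in \cite{LPN,LLN} with critical points on the boundary. They give the consistency of $\mathsf B$ with errors which are powers of $\beta^{-1}$. Exponential rates and prefactors for degenerate potentials are studied in \cite{LNV,AJV}. Closest to our method are \cite{BGK,Eck}, where small eigenvalues are expressed through capacities of small neighborhoods of finitely many minima. Such capacities depend on the bias. The question here is when, and at what cost, they can be replaced by the capacity of the fixed set $\Om_-$, and what this implies for the exit point.

\subsection{The results for a single well}\label{s.simple}

\begin{theorem}\label{t.simple}
Let $\Om_+$ be a smooth bounded domain and let $f$ be smooth. Assume that $f|_{\overline{\Om_+}}$ has a single local minimum point $m$, and that $m\in\Om_+$. Set $H=\min_{\partial\Om_+}f$ and let $E\in(f(m),H)$ be a regular value of $f$. Let $g$ be smooth, with $g=f$ on $\{f\ge E\}$ and $f<g\le E$ on $\{f<E\}$. Then, as $\beta\to\infty$,
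\begin{align}
1-\frac{\lambda^g}{\mathsf B\lambda}&=e^{-\beta(H-E+o(1))},\label{e.s1}\\
\sup_{A:\,\pi(A)>0}\Big|\frac{\pi^g(A)}{\pi(A)}-1\Big|&\le e^{-\beta(H-E+o(1))}.\label{e.s2}
\end{align}
Moreover, when both processes start from $\nu$,
\begin{equation}\label{e.s3}
\big\|\Law(\theta,X^g_{\tau^g})-\Law(\tau,X_\tau)\big\|_{TV}=e^{-\beta(H-E+o(1))}.
\end{equation}
\end{theorem}

The critical points of $f$ may be degenerate and may lie on $\partial\Om_+$, and $g$ may have infinitely many wells. Note that \eqref{e.s1} and \eqref{e.s3} are equalities, and that \eqref{e.s2} covers exits of arbitrarily small probability.

\subsection{Outline of the article}

The general results are stated in Section~\ref{s.res}. Section~\ref{s.apriori} collects a priori estimates. In Section~\ref{s.shell}, we find the exact exponential decay of the committor function in the shell, and we compare $\Om_-$ with a small ball. Section~\ref{s.eig} deals with the first eigenfunction. The theorems are proved in Section~\ref{s.proofs} and compared with \cite{LN} in Section~\ref{s.LN}. Appendix~\ref{s.sard} contains a lemma of Sard type.

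\section{Assumptions and statements of the results}\label{s.res}

We work on a connected Riemannian manifold $M$ of dimension $d$. All potentials are $\mathcal C^\infty$ functions on $M$. The open set $\Om=\Om_+$ is connected and relatively compact, with nonempty boundary. The open set $\Om_-$ is nonempty and $K=\overline{\Om_-}\subset\Om$. Both sets are Lipschitz, and their boundaries are finite unions of smooth submanifolds. The shell is $S=\Om\setminus K$. Any component of $S$ whose closure misses $\partial\Om_+$ is added to $\Om_-$, so that there is none.

We write $A\lesssim A'$, or $A=\tO(A')$, if for every $\eps>0$ one has $|A|\le e^{\eps\beta}A'$ for large $\beta$. We write $A\approx A'$ if $A\lesssim A'$ and $A'\lesssim A$. The positive constants $c,C$ do not depend on $\beta$. Set
$$d\mu=e^{-\beta f}dx,\qquad \cE(u,u')=\beta^{-1}\int_\Om\nabla u\cdot\nabla u'\,d\mu,\qquad \cE(u)=\cE(u,u).$$
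The committor $q\in H^1_0(\Om)$ is defined by $q=1$ on $K$ and $Lq=0$ in $S$. The capacity is $\Cp=\cE(q)$. The flux of $q$ is the measure $j$ on $\partial\Om_+$ with density $-\beta^{-1}e^{-\beta f}\partial_nq$. More precisely, $j(\varphi)=-\cE(q,\varphi)$ for Lipschitz functions $\varphi$ vanishing on $K$. It is positive and has mass $\Cp$.

\begin{definition}
For an open set $D\subset\Om$, the flooded potential is
$$f_D(x)=\inf\big\{\max\nolimits_\gamma f:\ \gamma\text{ is a path from $x$ to }M\setminus D\big\}\ge f(x).$$
The connected components of $\{f_D>f\}$ are the lakes of $D$. A lake, without further mention, is a lake of $\Om$.
\end{definition}

\begin{definition}
Let $w=|\nabla f|\,1_{\{f_S=f\}}$. For $x\in\overline S$, set
$$\psi(x)=\inf\Big\{f(z)+\int_\gamma w\,ds\Big\},$$
the infimum being over $z\in\partial\Om_+$ and over Lipschitz paths $\gamma$ from $x$ to $z$ in $\overline S$. Define
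$$\sigma=\tfrac12(f+\psi)\ \text{ on }\partial\Om_-,\qquad H=\min_{\partial\Om_-}\sigma,\qquad \cX=\{x\in\partial\Om_-:\ \sigma(x)=H\}.$$
The points of $\cX$ are called the outlets.
\end{definition}

Thus $\psi$ is built on the Agmon distance, except that lakes are crossed at no cost. We shall see that $H=\min_Kf_\Om$ is the lowest level at which one can go from $K$ to $\partial\Om_+$. In a basin of attraction, the points where the steepest descent lines issued from the lowest saddle points first meet $K$ are outlets. The objects $q,\Cp,j,\sigma,H,\cX$ \emph{depend only on $f|_S$}.

In order to treat both clocks in \eqref{e.clocks}, we allow a second potential $V$, and we consider the form $\cE$ with domain $H^1_0(\Om)$ in $L^2(\rho)$, where $d\rho=e^{-\beta V}dx$. It generates the killed process $X$ run with the clock $\int_0^te^{\beta(f-V)(X_s)}ds$. The notation $\lambda,v,\pi$ refers to this process, whose QSD $\nu$ is proportional to $v\rho$. The situation of \cite{LN} is $V=f$, and this choice is understood when $V$ is not mentioned. Let
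$$\kappa=\max_{\overline\Om}\,(f_\Om-V).$$

\begin{hypothesis}\label{h}
The set $\{f_\Om-V=\kappa\}$ is contained in a single lake $W$, and it meets $\Om_-$.
\end{hypothesis}

For $V=f$, this means that one lake is deeper than all the others, as in \cite{DLLN2}, and that $\Om_-$ reaches its bottom. The first requirement is equivalent to metastability, in the sense that the ratio $\lambda_2/\lambda$ of the first two eigenvalues is exponentially large (Remark~\ref{r.gap}).

We fix $m\in\Om_-$ with $f_\Om(m)-V(m)=\kappa$ and normalize $v$ by $v(m)=1$. We set $Z_W=\rho(W)$, $f_*=f_{\Om\setminus\{m\}}$, $\kappa_*=\max_{\overline\Om}(f_*-V)$ and
\begin{equation}\label{e.exponents}
a=\min_{\partial\Om_-}\,(2\sigma-H-f_*),\qquad a_\infty=\min_{\partial\Om_-}\,(\sigma-f_*),\qquad b=\kappa-\kappa_* .
\end{equation}

\begin{theorem}\label{t.main}
Assume Hypothesis~\ref{h}. Then $b>0$ and $a\ge a_\infty\ge0$. One has $a>0$ if and only if $\cX\subset W$. Moreover:
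\begin{enumerate}
\item[(i)] One has $\lambda\approx e^{-\beta\kappa}$, and there are numbers $r_\beta\in(0,1)$ such that
$$\lambda=\frac{\Cp}{Z_W}\,(1-r_\beta)\big(1+\tO(e^{-\beta b})\big),\qquad r_\beta\approx e^{-\beta a}.$$
\item[(ii)] One has $\|\nu-1_W\rho/Z_W\|_{TV}\lesssim e^{-\beta b}$ and
$$\Big\|\pi-\frac{j}{\Cp}\Big\|_{TV}+\frac{\cE(v-q)}{\Cp}\lesssim e^{-\beta\min(a,b)}.$$
\item[(iii)] One has $\sup_\Om|v/q-1|\lesssim e^{-\beta\min(a_\infty,b)}$. If $V=f$ and $a_\infty\ne b$, this holds with $\approx$. If $a_\infty>0$, then, uniformly over Borel sets $A\subset\partial\Om_+$,
$$\pi(A)=\frac{j(A)}{\Cp}\big(1+\tO(e^{-\beta\min(a_\infty,b)})\big).$$
\end{enumerate}
\end{theorem}

We show in Section~\ref{s.LN} that the eigenvalue formula of \cite{LN} is exactly
\begin{equation}\label{e.LN}
\lambda=\frac{\Cp}{Z}\big(1+\cO(e^{-c\beta})\big)\quad\text{for some }c>0 .
\end{equation}
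The next result says when this formula holds and survives small biases. Let $\cM$ be the set of global minimum points of $f$ in $\overline\Om$. A \emph{biased potential} is any smooth function $g$ equal to $f$ outside $\Om_-$.

\begin{theorem}\label{t.char}
Assume that $\cM\subset\Om_-$. The following are equivalent.
\begin{enumerate}
\item[(A)] There is $\eta>0$ such that \eqref{e.LN} holds for every biased potential $g$ with $\|g-f\|_\infty\le\eta$.
\item[(B)] Hypothesis~\ref{h} holds with $V=f$, and $\cM\cup\cX\subset W$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c.boost}
Assume $\cM\subset\Om_-$ and (B). Let $g$ be a biased potential which satisfies Hypothesis~\ref{h} with $V=g$, with a lake $W^g$ containing its global minimum points. Then $\lambda^g=\mathsf B\lambda(1+\cO(e^{-c\beta}))$ for some $c>0$ if and only if $\cX\subset W^g$. In that case $\|\pi^g-\pi\|_{TV}$ is exponentially small. If $a_\infty>0$ and $a^g_\infty>0$, so is $\|d\pi^g/d\pi-1\|_\infty$.
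\end{corollary}

With the clock $\theta$, nothing has to be assumed on the bias. In particular, the biased process need not be metastable.

\begin{theorem}\label{t.clock}
Assume $\cM\subset\Om_-$ and (B). Let $g$ be any biased potential, and start $X$ and $X^g$ from the QSD $\nu$ of $X$. If
\begin{equation}\label{e.cond}
\cM\cup\cX\ \text{ is contained in one connected component of }\{g<H\},
\end{equation}
then, for some $c>0$,
\begin{equation}\label{e.clock}
\big\|\Law(\theta,X^g_{\tau^g})-\Law(\tau,X_\tau)\big\|_{TV}=\cO(e^{-c\beta}).
\end{equation}
Conversely, if $\cM$ is a single point, then \eqref{e.clock} implies \eqref{e.cond}.
\end{theorem}

\begin{remark}
Theorem~\ref{t.main}(i) gives the exact size of the error on $\lambda$ when $a<b$, and only an upper bound when $a\ge b$. The theorem of \cite{LN} also counts the small eigenvalues of Witten Laplacians. We do not extend that part: in our setting their number may be unbounded.
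\end{remark}

\section{A priori estimates}\label{s.apriori}

\subsection{Lakes and cut-off functions}

For every path $\gamma$ from $x$ to $y$,
\begin{equation}\label{e.ultra}
f_D(x)\le\max\big(f_D(y),\max\nolimits_\gamma f\big).
\end{equation}
Hence $f_D$ is locally Lipschitz. Also, if $t=f_D(x)>f(x)$, then $f_D=t$ on the component of $\{f<t\}$ which contains $x$. This component lies in $D$ and is the lake of $x$. We call $t$ its level. Every lake contains a critical point, namely a point where $f$ is minimal on it.

Let $\ell(x)$ be the infimum of $\max_\gamma f$ over the paths from $x$ to $m$, so that $f_*=\min(f_\Om,\ell)$. If $m$ lies in the lake $W$, then
\begin{equation}\label{e.W}
\{f_*<f_\Om\}=W .
\end{equation}
Indeed, $\ell<f_\Om$ on $W$. Conversely, if $\ell(x)<f_\Om(x)$, then \eqref{e.ultra} gives $f_\Om(x)\le f_\Om(m)$, so that $\ell(x)<f_\Om(m)$ and $x\in W$.

\begin{lemma}\label{l.cut}
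Let $x\in D$ and $\eps>0$. There is $\chi\in\mathcal C_c^\infty(D;[0,1])$, independent of $\beta$, such that $\chi=1$ near $x$ and $f\ge f_D(x)-\eps$ on the support of $\nabla\chi$. In particular $\cE(\chi)\le e^{-\beta(f_D(x)-\eps)}$ for large $\beta$.
\end{lemma}
\begin{proof}
If $f_D(x)=f(x)$, take $\chi$ supported in a small ball. Otherwise let $t=f_D(x)$ and assume $\eps<t-f(x)$. On the lake of $x$, take a function of $f$ equal to $1$ for $f\le t-\eps$ and to $0$ for $f\ge t-\eps/2$. Extend it by $0$.
\end{proof}

\subsection{Weighted Poincar\'e inequalities}

Let $B_*$ be the closed ball of center $m$ and radius $1/\beta$, and $D_*=\Om\setminus B_*$. The next lemma uses the path argument of \cite{HKS}.

\begin{lemma}\label{l.poin}
The following estimates hold uniformly in $\phi$.
\begin{enumerate}
\item[(i)] If $D\in\{\Om,S\}$ and $\phi\in H_0^1(D)$, then $\int_D\phi^2e^{-\beta f_D}dx\lesssim\cE(\phi)$.
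\item[(ii)] If $\phi\in H^1_0(\Om)+\mathbb R$ and $\int_{B_*}\phi\,dx=0$, then $\int_\Om\phi^2e^{-\beta\ell}dx\lesssim\cE(\phi)$.
\item[(iii)] If $\phi\in H^1_0(\Om)$ and $\int_{B_*}\phi\,dx=0$, then $\int_\Om\phi^2e^{-\beta f_*}dx\lesssim\cE(\phi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $\phi$ to $M$ by its constant boundary value. Fix $x\in\overline D$ and $\eps>0$. A nearly optimal path from $x$ to $M\setminus D$ is covered by a connected finite union $U$ of balls on which $f\le f_D(x)+\eps$. The set $U\setminus D$ has positive measure and $\phi$ vanishes on it. The Poincar\'e inequality in $U$ gives
$$\int_U\phi^2dx\le C\int_U|\nabla\phi|^2dx\le C\beta e^{\beta(f_D(x)+\eps)}\cE(\phi).$$
Point (i) follows by the continuity of $f_D$ and compactness. For (ii), use a path from $x$ to $m$; the Poincar\'e constant is then at most $C/|B_*|\le C\beta^d$. Point (iii) follows from (i) and (ii).
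\end{proof}

Let $\lambda_*$ be the first Dirichlet eigenvalue of $\cE$ in $L^2(D_*,\rho)$. Lemma~\ref{l.poin} bounds Rayleigh quotients from below and Lemma~\ref{l.cut} provides test functions. Thus, without Hypothesis~\ref{h},
\begin{equation}\label{e.rough}
\lambda\approx e^{-\beta\kappa},\qquad\lambda_*\approx e^{-\beta\kappa_*}.
\end{equation}

\begin{remark}\label{r.gap}
Let $V=f$, and let $m\in\Om$ maximize $f_\Om-f$. Then $\lambda_2\approx e^{-\beta\kappa_*}$. The lower bound is Lemma~\ref{l.poin}(iii). For the upper bound, one needs two test functions with disjoint supports. If $\kappa_*=0$, two small bumps suffice. Otherwise take a lake $W_1$ of $\Om\setminus\{m\}$ with depth $\kappa_*$ and level $t$, and let $W$ be the lake of $m$. If $W_1\cap W=\emptyset$, use cut-offs in $W_1$ and $W$. If not, then $W_1\subset W$ and $f(m)\le t-\kappa_*$, and one uses cut-offs in $W_1$ and in the component of $\{f<t\}$ containing $m$. By \eqref{e.W}, $\kappa_*<\kappa$ exactly when one lake is deeper than all the others.
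\end{remark}

\subsection{Local elliptic estimates}

After dilating a ball of radius $1/\beta$ to unit size, $\beta^{-1}L$ is uniformly elliptic with bounded coefficients. The Harnack inequalities, the interior gradient estimate and the local maximum principles \cite[Theorems 8.17, 8.18, 8.20, 8.32 and 9.20]{GT} therefore give the following, where $B_k=B(x,k/\beta)$.
\begin{enumerate}
\item[(L1)] If $u>0$ and $|Lu|\le u$ in an open set $U$, then $|\nabla\log u|\le C(\beta+\dist(\cdot,\partial U)^{-1})$.
\item[(L2)] If $u\ge0$ and $Lu\ge0$ in $B_2$, then $\sup_{B_1}u\le C\beta^{d/2}\|u\|_{L^2(B_2,dx)}$.
\item[(L3)] If $u\ge0$ and $Lu\le0$ in $B_4$, then $\inf_{B_1}u\ge c\beta^d\int_{B_2}u\,dx$.
\item[(L4)] If $u$ is smooth, then $\sup_{B_1}|u|\le C\big(\beta^d\int_{B_2}|u|^{1/2}dx\big)^2+C\sup_{B_2}|Lu|$.
\end{enumerate}

\section{Exponential decay in the shell and its consequences}\label{s.shell}

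Hypothesis~\ref{h} is not used in this section, and $m$ is any point of $\Om_-$. We set $p=1-q$.

\subsection{The exact decay of the committor}

We first note that if $\Psi$ is Lipschitz on $\overline S$ and $|\nabla\Psi|\le w$ almost everywhere, then
\begin{equation}\label{e.path}
|\Psi(x)-\Psi(y)|\le\int_\gamma w\,ds\quad\text{for every Lipschitz path $\gamma$ from $x$ to $y$ in }\overline S .
\end{equation}
Indeed, $w$ is upper semicontinuous, so it bounds the local Lipschitz constant of $\Psi$ at every point of $S$. This settles the case of paths in $S$. In a chart where $S$ is an epigraph, translate the path upwards and let the translation tend to zero, using the semicontinuity again. In particular, \eqref{e.path} applies to $\Psi=f_S$.

\begin{proposition}\label{p.decay}
Let $I=\frac12(\psi-f_S)$. Then $p\lesssim e^{-\beta I}$ uniformly on $\overline S$, and $p(x)\approx e^{-\beta I(x)}$ for every $x\in S$.
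\end{proposition}

When the critical set has finitely many components, such rates belong to the theory of Freidlin and Wentzell \cite{FW}. For the general case, the upper bound below is an Agmon estimate in which the lakes play the role of the non-resonant wells of \cite{HS}. The lower bound uses the logarithmic transformation, as in \cite{EI}.

\begin{proof}
Let $\mathcal C$ be the closure of the union of the lakes of $S$ and of the critical points of $f$ in $\overline S$.

\emph{Step 1: a Hardy inequality.} Let $R\subset\overline S\setminus\mathcal C$ be compact and let $\eps>0$. We claim that, for large $\beta$,
\begin{equation}\label{e.hardy}
\frac{\beta^2}4\int_R|\nabla f|^2u^2d\mu\le(1+\eps)\int_S|\nabla u|^2d\mu\qquad\text{for all }u\in H_0^1(S).
\end{equation}
Choose $r>0$ such that $R'=\{x\in\overline S:\dist(x,R)\le r\}$ misses $\mathcal C$. On $R'$, one has $|\nabla f|\ge c$ and $f_S=f$. For $\delta>0$, let
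$$\zeta=\big(e^{-\delta\beta\dist(\cdot,R)}-e^{-\delta\beta r}\big)_+ .$$
Then $0\le\zeta\le1$ and $|\nabla\zeta|\le\delta\beta(\zeta+e^{-\delta\beta r})1_{R'}$ in $S$. Expanding $\int|\nabla u-\frac\beta2\zeta u\nabla f|^2d\mu\ge0$ and integrating by parts, we get
\begin{align*}
\int|\nabla u|^2d\mu&\ge\int\Big(\frac{\beta^2}4\zeta|\nabla f|^2-\frac\beta2\operatorname{div}(\zeta\nabla f)\Big)u^2d\mu\\
&\ge\Big(1-C\delta-\frac C\beta\Big)\frac{\beta^2}4\int\zeta|\nabla f|^2u^2d\mu-C\beta^2e^{-\delta\beta r}\int_{R'}u^2d\mu .
\end{align*}
By Lemma~\ref{l.poin}(i), $\int_{R'}u^2d\mu\lesssim\int|\nabla u|^2d\mu$. Taking $\delta$ small gives \eqref{e.hardy}.

\emph{Step 2: the upper bound.} The function $\psi$ is Lipschitz on $\overline S$ and $|\nabla\psi|\le|\nabla f|$. It is constant on each lake of $S$, and each lake contains a critical point. Hence $N=\psi(\mathcal C)$ is the image under $\psi$ of the compact set of critical points in $\overline S$. By Lemma~\ref{l.sard}, applied with $F=|\nabla f|^2$ on $S$ and on each smooth piece of $\partial S$, the set $N$ has measure zero.

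Let $t_0=\min\psi$ and $t_1=\max\psi$. Choose a finite union $T$ of compact intervals in $[t_0,t_1]\setminus N$, of measure at least $t_1-t_0-\eps$. Set
$$R=\psi^{-1}(T),\qquad\varphi(x)=t_0+(1-\eps)\,\big|T\cap[t_0,\psi(x)]\big| .$$
Then $R$ is compact and misses $\mathcal C$. Moreover $\psi-C\eps\le\varphi\le\psi$ and $|\nabla\varphi|\le(1-\eps)|\nabla f|1_R$.

Let $\xi=\min(1,\beta\dist(\cdot,\partial\Om_+))$ and $u=\xi e^{\beta\varphi/2}p\in H^1_0(S)$. Since $\psi\le f$ on $\partial\Om_+$, one has $\varphi\le f+C/\beta$ where $\xi<1$. Testing $Lp=0$ against $\xi^2e^{\beta\varphi}p$ gives
$$\int|\nabla u|^2d\mu=\int|\nabla(\xi e^{\beta\varphi/2})|^2p^2d\mu\le(1-\eps)\frac{\beta^2}4\int_R|\nabla f|^2u^2d\mu+C_\eps\beta^2 .$$
By \eqref{e.hardy}, $\eps^2\int|\nabla u|^2d\mu\le C_\eps\beta^2$. Lemma~\ref{l.poin}(i) now yields $\int_S\xi^2p^2e^{\beta(\varphi-f_S)}dx\lesssim1$. The factor $\xi^2$ can be dropped, because $p^2e^{\beta(\varphi-f_S)}$ is bounded where $\xi<1$. As $\eps$ is arbitrary,
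$$\int_Sp^2e^{2\beta I}dx\lesssim1 .$$
The function $p$ is a subsolution in $\Om$ and vanishes on $K$. So (L2) gives the pointwise bound at distance more than $2/\beta$ from $\partial\Om_+$. Closer to $\partial\Om_+$, it follows from $p\le1$ and $I\le C/\beta$.

\emph{Step 3: the lower bound.} Let $J_\beta=-\beta^{-1}\log p\ge0$. Extended by $1$ outside $\Om$, $p$ is a supersolution near $\partial\Om_+$. Since $\Om$ is Lipschitz, (L3) gives $p\ge c$ on the balls of radius $1/\beta$ centered on $\partial\Om_+$. Iterating (L3), we get $J_\beta\le C(\dist(\cdot,\partial\Om_+)+1/\beta)$ near $\partial\Om_+$. By (L1), the family $(J_\beta)$ is then relatively compact for the locally uniform convergence in $S$. Let $J$ be a limit point. It is locally Lipschitz and tends to $0$ at $\partial\Om_+$.

The equation $Lp=0$ reads $|\nabla(2J_\beta+f)|^2=|\nabla f|^2+4\beta^{-1}\Delta J_\beta$. By weak lower semicontinuity, $|\nabla(2J+f)|\le|\nabla f|$ almost everywhere.

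Next, $J$ is constant on each lake of $S$. To see this, let $x$ be in a lake of level $t$, and take $\chi$ from Lemma~\ref{l.cut} with $\eps<t-f(x)$. Testing $Lp=0$ against $\chi^2/p$ gives
$$\beta^2\int\chi^2|\nabla J_\beta|^2d\mu\le4\int|\nabla\chi|^2d\mu\le Ce^{-\beta(t-\eps)},$$
so that $\nabla J_\beta\to0$ in $L^2$ near $x$.

Therefore $\Psi=2J+f_S$ satisfies $|\nabla\Psi|\le w$ almost everywhere. It extends to a Lipschitz function on $\overline S$, equal to $f$ on $\partial\Om_+$. By \eqref{e.path}, $\Psi\le\psi$, that is, $J\le I$.
\end{proof}

\subsection{The equilibrium measure}

Let $\omega$ be the equilibrium measure of $K$. It is the positive measure on $\partial\Om_-$, of mass $\Cp$, such that $\cE(q,\phi)=\int\phi\,d\omega$ for continuous $\phi\in H^1_0(\Om)$. It depends only on $f|_S$.

\begin{lemma}\label{l.eq}
Let $x\in\partial\Om_-$ and let $\chi\in\mathcal C^\infty_c(\Om;[0,1])$ be independent of $\beta$.
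\begin{enumerate}
\item[(i)] If $\chi$ is supported in a small ball $U=B(x,r)$, then, uniformly in $\phi$ and with $C$ independent of $x$ and $r$,
$$|\cE(q,\chi\phi)|\lesssim e^{-\beta(\sigma(x)-Cr)}\|\phi\|_{H^1(U,dx)}.$$
\item[(ii)] If $\chi=1$ near $x$, then $\int\chi\,d\omega\gtrsim e^{-\beta\sigma(x)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\sigma(x)=f(x)+I(x)$. Proposition~\ref{p.decay} and the Caccioppoli inequality for the subsolution $p$ give $\|\nabla p\|_{L^2(U,dx)}\lesssim e^{-\beta(I(x)-Cr)}$. This proves (i).

For (ii), take $U=B(x,r)\subset\{\chi=1\}$ and $y\in S\cap B(x,r/2)$. Let $\tilde p$ solve $L\tilde p=0$ in $U$ with $\tilde p=p$ on $\partial U$. Then $\tilde p\ge p$, and (L1) gives $\tilde p\ge e^{-Cr\beta}p(y)$ on $B(x,r/2)$. Let $u\in H^1_0(U)$ solve $-Lu=1$. Comparison with an exponential of a coordinate gives $0\le u\le e^{Cr\beta}$. As $p=0$ on $\Om_-$,
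$$e^{Cr\beta}\omega(U)\ge\cE(q,u)=\cE(\tilde p-p,u)=\int_U(\tilde p-p)\,d\mu\ge\int_{\Om_-\cap B(x,r/2)}\tilde p\,d\mu\gtrsim e^{-\beta(\sigma(x)+Cr)}.$$
The last step uses Proposition~\ref{p.decay} at $y$. Since $r$ is arbitrary, (ii) follows.
\end{proof}

\begin{corollary}\label{c.H}
One has $\sigma\ge f_\Om$ on $\partial\Om_-$, $H=\min_Kf_\Om$ and $\Cp\approx e^{-\beta H}$. Consequently, every biased potential $g$, including $f$ itself, satisfies $g_\Om\ge H$ on $K$ and $g_\Om=H$ on $\cX$.
\end{corollary}
\begin{proof}
Let $\gamma$ join $x\in\partial\Om_-$ to $z\in\partial\Om_+$ in $\overline S$. By \eqref{e.path} for $f_S$,
$$f(x)+f(z)+\int_\gamma w\,ds\ge2\max_\gamma f_S\ge2f_\Om(x).$$
Hence $\sigma\ge f_\Om$ and $H\ge\min_Kf_\Om$. Lemma~\ref{l.poin}(i) applied to $q$, and Lemma~\ref{l.eq}(i) applied to $\phi=1$ and a fine partition of unity, give $e^{-\beta\min_Kf_\Om}\lesssim\Cp\lesssim e^{-\beta H}$. This proves the first statement. The second one holds because $\sigma$ is the same for $g$ and $f$.
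\end{proof}

\subsection{Comparison with a small ball}

Let $q_*$ be the committor obtained by replacing $K$ with $B_*$, and $\Cp_*=\cE(q_*)$. For large $\beta$, one has $B_*\subset K$, so that $q_*\le q$. We define
$$r_\beta=1-\frac{\Cp_*}{\Cp},\qquad s_\beta=\sup_\Om\Big(1-\frac{q_*}{q}\Big).$$

\begin{proposition}\label{p.comp}
One has $r_\beta\approx e^{-\beta a}$ and $s_\beta\approx e^{-\beta a_\infty}$.
\end{proposition}
\begin{proof}
The function $u=q-q_*$ belongs to $H^1_0(D_*)$, and $\cE(u,\phi)=\cE(q,\phi)$ for all $\phi$ in this space. In particular $\cE(u)=\Cp-\Cp_*$. The maximum principle in $S$ gives $s_\beta=\max_Ku=\sup_\Om u$.

\emph{Lower bounds.} Let $x\in\partial\Om_-$ and take $\chi$ from Lemma~\ref{l.cut} with $D=\Om\setminus\{m\}$. By Lemma~\ref{l.eq}(ii), $\cE(u,\chi)\gtrsim e^{-\beta\sigma(x)}$. On the other hand,
$$\cE(u,\chi)^2\le\cE(u)\,e^{-\beta(f_*(x)-\eps)},\qquad\cE(u,\chi)=-\int uL\chi\,d\mu\le Cs_\beta\,e^{-\beta(f_*(x)-\eps)}.$$
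Both lower bounds follow, since $\Cp\approx e^{-\beta H}$.

\emph{Upper bounds.} Take a finite partition of unity $(\chi_i)$ near $\partial\Om_-$, with $\chi_i$ supported in $B(x_i,r)$, $x_i\in\partial\Om_-$ and $r$ small. Define $u_i\in H^1_0(D_*)$ by $\cE(u_i,\phi)=\cE(q,\chi_i\phi)$ for all $\phi\in H_0^1(D_*)$. Then $u_i\ge0$ and $u=\sum_iu_i$. By Lemma~\ref{l.poin}(iii) and $f\le f_*$,
$$\|u_i\|^2_{H^1(B(x_i,3r),dx)}\lesssim e^{\beta(f_*(x_i)+Cr)}\cE(u_i).$$
Combining this with Lemma~\ref{l.eq}(i) for $\phi=u_i$, we find
$$\cE(u_i)\lesssim e^{-\beta(2\sigma(x_i)-f_*(x_i)-Cr)},\qquad\|u_i\|_{L^2(B(x_i,3r),dx)}\lesssim e^{-\beta(\sigma(x_i)-f_*(x_i)-Cr)}.$$
The first bound gives $\cE(u)\lesssim e^{-\beta(H+a-Cr)}$.

The function $u_i+p$ is a subsolution in $B(x_i,3r)$, because $\cE(u_i+p,\phi)=-\int(1-\chi_i)\phi\,d\omega\le0$ for test functions $\phi\ge0$. By Proposition~\ref{p.decay} and $I(x_i)\ge\sigma(x_i)-f_*(x_i)$, it satisfies the same $L^2$ bound as $u_i$. By (L2), $u_i\lesssim e^{-\beta(a_\infty-Cr)}$ on $B(x_i,2r)$. The maximum principle extends this bound to $D_*$. Since $r$ is arbitrary, the proof is complete.
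\end{proof}

\section{Analysis of the first eigenfunction}\label{s.eig}

We now assume Hypothesis~\ref{h} and compare $v$ with $q_*$, uniformly up to the boundary. By \eqref{e.W}, $f_*-V<\kappa$ at every point of $\overline\Om$, so that $b>0$. Let $H_W=f_\Om(m)=\kappa+V(m)$ be the level of $W$. Since $m$ minimizes $V$ on $W$, one has $Z_W\approx e^{-\beta V(m)}$.

\begin{lemma}\label{l.mass}
One has $\int_\Om|q_*-1_W|\,d\rho\lesssim e^{-\beta b}Z_W$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l.cut}, $\Cp_*\lesssim e^{-\beta H_W}$. Let $\Phi\in\mathcal C^1([0,1])$ and $\Xi(t)=\int_0^t\Phi'^2$. Since $\Xi(q_*)-\Xi(1)q_*\in H^1_0(D_*)$,
$$\cE(\Phi(q_*))=\cE(q_*,\Xi(q_*))=\Xi(1)\Cp_* .$$
Take $\Phi(t)=\sqrt{t+\delta}-\sqrt\delta$ with $\delta=e^{-\beta^2}$. Then $t\le2\Phi(t)^2+\delta$, and both $\Phi(q_*)$ and $\Phi(1-q_*)$ have energy at most $\beta^2\Cp_*$. Points (i) and (ii) of Lemma~\ref{l.poin} give
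$$\int_\Om q_*e^{-\beta f_\Om}dx+\int_\Om(1-q_*)e^{-\beta\ell}dx\lesssim e^{-\beta H_W}.$$
By \eqref{e.W}, $f_*=\ell$ on $W$ and $f_*=f_\Om$ elsewhere. We conclude with $e^{-\beta V}\le e^{\beta\kappa_*}e^{-\beta f_*}$.
\end{proof}

Let $P_t$ be the semigroup of $\cE$ in $L^2(D_*,\rho)$ with Dirichlet conditions, and $G=\int_0^\infty P_t\,dt$. The next lemma bounds the lifetime of a conditioned process. The decomposition along level sets is due to Cranston and McConnell \cite{CM}.

\begin{lemma}\label{l.life}
One has $\lambda_*^{-1}\le\sup_{D_*}(Gv/v)\le C\beta^2\lambda_*^{-1}$.
\end{lemma}
\begin{proof}
For the lower bound, integrate $Gv$ against a nonnegative first eigenfunction in $D_*$.

We have $-Lv=\lambda e^{\beta(f-V)}v$, and $\lambda e^{\beta(f-V)}\lesssim e^{-\beta b}$ since $f-V\le\kappa_*$. So (L1) applies to $v$ in $\Om$. As $\Om$ is Lipschitz, each $x\in\Om$ is joined to $m$ by a path of bounded length whose point at arclength $s$ is at distance at least $c(s+\dist(x,\partial\Om))$ from $\partial\Om$. Hence
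$$|\log v(x)|\le C\beta+C|\log\dist(x,\partial\Om)| .$$
The sets $A_k=\{x\in D_*:e^k\le v(x)<e^{k+1}\}$, $k\in\mathbb Z$, therefore have volume $|A_k|\le e^{C\beta-c|k|}$.

The Nash inequality holds for $(\cE,\rho)$ on $H^1_0(\Om)$ with a constant $e^{C\beta}$. It implies $\|P_t\|_{L^2\to L^\infty}\le e^{C\beta}t^{-d/4}$ \cite[Section 2.4]{Dav}, whence
$$P_t1_{A_k}\le\min\big(1,\ e^{C\beta}t^{-d/4}e^{-\lambda_*t/2}|A_k|^{1/2}\big).$$
We use $\min(1,y)\le y^{1/\beta}$ and integrate in $t$. Since $\lambda_*^{1/\beta}$ is bounded, this gives
$$t_k:=\|G1_{A_k}\|_\infty\le C\beta\lambda_*^{-1}e^{-c|k|/\beta},\qquad\sum_kt_k\le C\beta^2\lambda_*^{-1}.$$
The function $\phi=(G(v1_{A_k})-e\,t_kv)_+$ belongs to $H^1_0(D_*)$ and vanishes on $A_k$. Thus
$$\cE(\phi)=\int_{A_k}v\phi\,d\rho-e\,t_k\lambda\int v\phi\,d\rho\le0 .$$
So $G(v1_{A_k})\le e\,t_kv$ in all of $D_*$, and it remains to sum over $k$.
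\end{proof}

\begin{proposition}\label{p.eig}
One has $\sup_\Om|v/q_*-1|\lesssim e^{-\beta b}$. If $V=f$ and $\kappa_*>0$, this holds with $\approx$.
\end{proposition}
\begin{proof}
The function $v-\lambda Gv$ is $L$-harmonic in $D_*$, equals $v$ on $B_*$ and vanishes on $\partial\Om$. Therefore
\begin{equation}\label{e.sand}
\big(\min_{B_*}v\big)\,q_*\le v\Big(1-\lambda\frac{Gv}v\Big)\le\big(\max_{B_*}v\big)\,q_* .
\end{equation}
By Lemma~\ref{l.life} and \eqref{e.rough}, $\sup(\lambda Gv/v)\approx e^{-\beta b}$. By (L1), $\max_{B_*}v\le C$. Hence $v\le Cq_*$, and Lemma~\ref{l.mass} gives $\lambda\int v\,d\rho\lesssim e^{-\beta H_W}$.

We now estimate the oscillation of $v$ on $B_*$. Let $\bar v$ be a median of $v$ on $B'=B(m,2/\beta)$, and $T_s(t)=\max(-s,\min(t-\bar v,s))$ for $s>0$. Then
$$\cE(T_s(v))=\cE\big(v,T_s(v)-T_s(0)\big)\le2s\lambda\int v\,d\rho .$$
Since $T_s(v)$ has median zero on $B'$, the Poincar\'e inequality gives
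$$\big|\{|v-\bar v|>s\}\cap B'\big|\le\Lambda/s\quad\text{for all }s>0,\qquad\text{with }\Lambda\lesssim e^{-\beta(H_W-f(m))}.$$
Integrating in $s$, we obtain $\int_{B'}|v-\bar v|^{1/2}dx\le2\Lambda^{1/2}$. Also $|Lv|\lesssim e^{-\beta(H_W-f(m))}$ on $B'$. By (L4) and $v(m)=1$,
$$\max_{B_*}|v-1|\lesssim e^{-\beta(H_W-f(m))}.$$
Now $H_W-f(m)\ge b$, because $f(m)-V(m)\le\kappa_*$. This inequality is strict if $V=f$ and $\kappa_*>0$. Both statements then follow from \eqref{e.sand}.
\end{proof}

\section{Proofs of the theorems}\label{s.proofs}

\subsection{Proof of Theorem~\ref{t.main} and of Corollary~\ref{c.boost}}

We have seen that $b>0$. Write $2\sigma-H-f_*=(\sigma-H)+(\sigma-f_*)$. Both terms are nonnegative, since $\sigma\ge f_\Om\ge f_*$. Hence $a\ge a_\infty\ge0$, and $a>0$ if and only if $f_*<H$ on $\cX$. As $f_\Om=H$ on $\cX$, this means $\cX\subset W$ by \eqref{e.W}.

We next transfer inequalities between functions to their fluxes. For $u\in\{v,q,q_*\}$, let $\omega_u$ be the positive measure such that $\cE(u,\phi)=\int\phi\,d\omega_u$. Thus $\omega_v=\lambda v\rho$ and $\omega_q=\omega$. Define a positive measure $j_u$ on $\partial\Om_+$ by
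$$j_u(\varphi)=\int\hat\varphi\,d\omega_u,\qquad\hat\varphi(x)=\mathbb E_x[\varphi(X_\tau)].$$
Then $j_v=(\lambda\int v\,d\rho)\,\pi$, and $j_{q_*}$ has mass $\Cp_*$. If $\varphi$ is Lipschitz on $\overline\Om$ and vanishes on $K$, then $j_q(\varphi)=\cE(q,\hat\varphi-\varphi)=-\cE(q,\varphi)$. So $j_q=j$.

We claim that $u\le tu'$ implies $j_u\le tj_{u'}$, for $t>0$. Let $\varphi\ge0$ be Lipschitz. The functions $\phi_n=\min(\hat\varphi,nv)\in H^1_0(\Om)$ are supersolutions and increase to $\hat\varphi$. Thus $\cE(tu'-u,\phi_n)\ge0$, and the claim follows by monotone convergence.

By Proposition~\ref{p.eig} and the definitions of $r_\beta$ and $s_\beta$, we obtain, uniformly in $A$,
\begin{equation}\label{e.flux}
j_v(A)=\big(1+\tO(e^{-\beta b})\big)j_{q_*}(A),\qquad(1-s_\beta)j\le j_{q_*}\le j,\qquad(j-j_{q_*})(\partial\Om_+)=r_\beta\Cp .
\end{equation}
By Proposition~\ref{p.eig} and Lemma~\ref{l.mass}, $\int|v-1_W|d\rho\lesssim e^{-\beta b}Z_W$. This proves the statement on $\nu$. Likewise, the integrals of $v$, $v^2$ and $vq_*$ against $\rho$ all equal $Z_W(1+\tO(e^{-\beta b}))$.

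Taking $A=\partial\Om_+$ in \eqref{e.flux} and using Proposition~\ref{p.comp} gives (i). Normalizing the measures in \eqref{e.flux} gives the statements on $\pi$ in (ii) and (iii). Since $q\ge q_*$,
$$\cE(v-q)\le\Cp+\lambda\int v^2d\rho-2\lambda\int vq_*\,d\rho=\Cp-\Cp_*\big(1+\tO(e^{-\beta b})\big),$$
which completes (ii). Finally,
$$\frac vq-1=\Big(\frac v{q_*}-1\Big)\frac{q_*}q-\Big(1-\frac{q_*}q\Big).$$
Propositions~\ref{p.comp} and~\ref{p.eig} give the upper bound in (iii), and the lower bound when $a_\infty<b$. Suppose that $V=f$ and $a_\infty>b$. Then $\cX\subset W$, so that $H=H_W$ and $a_\infty\le H-f(m)=\kappa$. Hence $\kappa_*>0$. The first term above then dominates, and the second statement of Proposition~\ref{p.eig} applies. This proves Theorem~\ref{t.main}.

If $V=f$ and $\cM\subset W$, then $Z=Z_W(1+\cO(e^{-c\beta}))$. So, by Theorem~\ref{t.main},
\begin{equation}\label{e.iff}
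\text{under Hypothesis~\ref{h} and }\cM\subset W,\qquad\eqref{e.LN}\iff\cX\subset W .
\end{equation}
Corollary~\ref{c.boost} follows by applying \eqref{e.iff}, (ii) and (iii) to $f$ and to $g$. \qed

\subsection{Proof of Theorem~\ref{t.char}}

Assume (B). The maximum points of $f_\Om-f$ are then those of $\cM$. Choose a compact connected set $Q\subset W$ which contains $\cX$ and a neighborhood $U\subset\Om_-$ of $\cM$. Let $g$ be a biased potential with $\|g-f\|_\infty\le\eta$, so that $\|g_\Om-f_\Om\|_\infty\le\eta$. For small $\eta$, one has $g<H$ on $Q$, and $U$ contains the minimum points of $g$ and the maximum points of $g_\Om-g$. As $g_\Om=H$ on $\cX$, the set $Q$ lies in a lake of $g$. Thus $g$ satisfies (B), and \eqref{e.iff} gives (A).

Assume (A). By \eqref{e.rough} and Corollary~\ref{c.H}, every $g$ as in (A) satisfies
\begin{equation}\label{e.kappa}
\max(g_\Om-g)=H-\min g .
\end{equation}
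In particular $\kappa=H-\min f$.

Let $m\in\cM$ and $g=f-\eta\chi$, where $\chi\in\mathcal C_c^\infty(\Om_-;[0,1])$ equals $1$ at $m$ and nowhere else. Then $m$ is the only global minimum point of $g$. Moreover $g_\Om-g\le\kappa+\eta\chi$, with equality at $m$ since $g_\Om(m)\ge H$. So $g$ satisfies Hypothesis~\ref{h}. By \eqref{e.iff}, $m$ and $\cX$ lie in the same lake of $g$, whose level is $H$. In particular $f=g<H$ on $\cX$, so that $f(m)<H$. We may therefore choose $\chi$ supported in $\{f<H\}$, and then $\{g<H\}=\{f<H\}$. Since $m\in\cM$ was arbitrary, $\cM\cup\cX$ lies in one component $W$ of $\{f<H\}$. This component is a lake of $f$.

Finally, take $g=f+\eta\chi$ with $\chi\in\mathcal C_c^\infty(W\cap\Om_-;[0,1])$ and $\chi=1$ on $\cM$. Outside $W$, \eqref{e.kappa} gives
$$f_\Om-f\le g_\Om-g\le H-\min g<\kappa .$$
This proves (B). \qed

\subsection{Proof of Theorem~\ref{t.clock}}

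Here $\mu$ is the measure $e^{-\beta f}dx$ on $\Om$, and $\kappa=H-\min f>0$. By Theorem~\ref{t.main}, the quantities $\lambda Z/\Cp-1$, $\pi-j/\Cp$ and $\nu-\mu/Z$ are exponentially small.

\emph{Sufficiency.} Let $W'$ be the component in \eqref{e.cond}. By Corollary~\ref{c.H}, it is a lake of $g$ with level $H$. The bias may have created deep traps, namely the compact set
$$F=\{x\in\overline\Om\setminus W':\ g_\Om(x)-f(x)\ge\kappa\}.$$
This set misses $\partial\Om$. It also misses $\cM$, so that $g_\Om>H$ on $F$. Choose a smooth compact neighborhood $F'\subset\Om$ of $F$ on which $g_\Om\ge H+c_0$, with $c_0>0$. Then $F'\cap W'=\emptyset$. Let $V\ge f$ be smooth, equal to $f$ outside $F'$, and so large on $F$ that $g_\Om-V<\kappa$ there.

The pair $(g,V)$ satisfies Hypothesis~\ref{h} with the lake $W'\supset\cX$, and $\rho(W')=Z(1+\cO(e^{-c\beta}))$. Denote its data by $\lambda',v',\nu',\pi'$. By Theorem~\ref{t.main}, the quantities $\lambda'/\lambda-1$, $\pi'-\pi$ and $\nu'-\nu$ are exponentially small. Under $\nu'$, the time $\theta'=\int_0^{\tau^g}e^{\beta(g-V)(X_t^g)}dt$ is exponential with parameter $\lambda'$ and is independent of the exit point. Hence \eqref{e.clock} holds with $\theta'$ in place of $\theta$.

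Now $\theta=\theta'$ unless $X^g$ hits $F'$ before $\tau^g$. Let $q'(x)$ be the probability of this event when starting from $x$. It minimizes $\cE^g$ among the functions of $H_0^1(\Om)$ equal to $1$ on $F'$. Comparing with the maximum of finitely many cut-offs from Lemma~\ref{l.cut}, we get $\cE^g(q')\lesssim e^{-\beta(H+c_0)}$. Since $\cE^g(v')\approx\lambda'\int v'd\rho\approx e^{-\beta H}$, the Cauchy--Schwarz inequality gives
$$\nu'(q')=\frac{\cE^g(v',q')}{\lambda'\int v'\,d\rho}\lesssim e^{-\beta c_0/2}.$$
This proves \eqref{e.clock}.

\emph{Necessity.} The time $\theta$ is the lifetime of the process generated by $\cE^g$ in $L^2(\mu)$. Let $Q_t$ be its semigroup. If $u\in H^1_0(\Om)$ and $|u|\le1$, then $\langle1,Q_t1\rangle_\mu\ge\langle u,Q_tu\rangle_\mu$. By the spectral theorem and Jensen's inequality,
\begin{equation}\label{e.jensen}
\mathbb P_{\mu/Z}(\theta>1/\lambda)\ge\frac{\|u\|_\mu^2}{Z}\exp\Big(-\frac{\cE^g(u)}{\lambda\|u\|_\mu^2}\Big).
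\end{equation}
Assume that $\cM=\{m\}$, that \eqref{e.clock} holds and that \eqref{e.cond} fails. Then some $x\in\cX$ is not joined to $m$ within $\{g<H\}$, so that $g_{\Om\setminus\{m\}}(x)=H$. For $\eps>0$, take $\chi\in\mathcal C_c^\infty(\Om\setminus\{m\})$ from Lemma~\ref{l.cut}, applied to $g$ at $x$. Set $u=q-e^{-2\eps\beta}\chi$, so that $|u|\le1$. We have $\cE^g(\chi)\le e^{-\beta(H-\eps)}$, and $\cE^g(q,\chi)=\int\chi\,d\omega\approx e^{-\beta H}$ by Lemma~\ref{l.eq}(ii). Therefore
$$\cE^g(u)=(1-\alpha)\Cp,\qquad\text{with }\alpha>0\text{ and }\alpha\approx e^{-2\eps\beta}.$$
By Lemma~\ref{l.mass} and $q_*\le q\le1$, one has $\|q\|_\mu^2=Z(1+\cO(e^{-c\beta}))$, with $c$ independent of $\eps$. Also $\int\chi\,d\mu/Z$ is exponentially small, because the support of $\chi$ misses $m$.

Choose $\eps$ so small that $2\eps$ is below all the rates $c$ which do not depend on $\eps$, including the one in \eqref{e.clock}. Then $\|u\|_\mu^2=Z(1+o(\alpha))$, and \eqref{e.jensen} gives
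$$\mathbb P_\nu(\theta>1/\lambda)\ge e^{-1}\big(1+\alpha+o(\alpha)\big).$$
Since $\mathbb P_\nu(\tau>1/\lambda)=e^{-1}$, this contradicts \eqref{e.clock}. \qed

\subsection{Proof of Theorem~\ref{t.simple}}

The sets $\{f<t\}\cap\overline\Om$ are connected, since each of their components contains a local minimum. Hence $f_\Om=\max(f,H)$ and $f_*=f$ on $\overline\Om$, and the only lake is $W=\{f<H\}\cap\Om$. Take $\Om_-=\{f<E\}\cap\Om$, completed as in Section~\ref{s.res}. By Corollary~\ref{c.H}, the two meanings of $H$ agree. Also $g_\Om=f_\Om$, and $\min g<E$ because $\nabla g=\nabla f\ne0$ on $\partial\Om_-$.

\emph{Upper bounds.} The pairs of potentials $(f,f)$, $(g,g)$ and $(g,f)$ satisfy Hypothesis~\ref{h} with the lake $W$. For the last two, $g_*\le\max(f,E)$, with equality on $\partial\Om_-$. In all three cases we get
$$a=a_\infty=H-E,\qquad b\ge H-E,\qquad\rho(\Om)=Z_W\big(1+\tO(e^{-\beta(H-E)})\big).$$
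Theorem~\ref{t.main} then gives \eqref{e.s2} and the upper bounds in \eqref{e.s1} and \eqref{e.s3}.

\emph{Lower bounds.} Let $v$ be the eigenfunction for $(f,f)$, in which case $b=\kappa=H-f(m)$. Let $\chi$ be a smooth function of $f$ with values in $[0,1]$, equal to $1$ for $f\le E-2\eps$ and to $0$ for $f\ge E-\eps$. Then $\cE(v,\chi)=\lambda\int v\chi\,d\mu\approx e^{-\beta H}$. With $Y=\{E-2\eps\le f\le E-\eps\}$, the Cauchy--Schwarz inequality gives
$$\int_Y|\nabla v|^2d\mu\gtrsim e^{-\beta(2H-E+2\eps)}.$$
We have $g\ge f$ everywhere, $\min_Y(g-f)>0$ and $\cE(v)\approx e^{-\beta H}$. As $\eps$ is arbitrary,
$$\alpha:=1-\cE^g(v)/\cE(v)\gtrsim e^{-\beta(H-E)}.$$
By Proposition~\ref{p.eig} and Lemma~\ref{l.mass}, $\sup v=1+\tO(e^{-\beta\kappa})$ and
$$\int_\Om|1-v^2|e^{-\beta g}dx\le\int_\Om|1-v^2|\,d\mu\lesssim e^{-\beta H}.$$
Using $v$ as a test function for $\lambda^g$, we find
$$\lambda^gZ^g\le(1-\alpha)\,\lambda Z\,\big(1+\tO(e^{-\beta(H-\min g)})\big).$$
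Since $\min g<E$, this proves \eqref{e.s1}. Finally, \eqref{e.jensen} with $u=v/\sup v$ gives $\mathbb P_\nu(\theta>1/\lambda)\ge e^{-1}(1+\alpha)-\tO(e^{-\beta\kappa})$. Since $\kappa>H-E$, this proves \eqref{e.s3}. \qed

\section{About the hypotheses of Leli\`evre and Nier}\label{s.LN}

In this section, $\Om_\pm$ are smooth and connected and $V=f$. Let $c_{\max}$ be the largest critical value of $f$ in $\overline\Om$. Hypotheses 1 and 2 of \cite{LN} imply
\begin{equation}\label{e.hypLN}
\nabla f\ne0\text{ on }\overline S,\qquad\partial_nf>0\text{ on }\partial\Om_-,\qquad c_{\max}<\min_{\partial\Om_+}f .
\end{equation}

\subsection{The spectral hypotheses are not needed}

\begin{proposition}\label{p.LN}
Under \eqref{e.hypLN}, one has $\cM\subset\Om_-$, condition (B) holds, and $a_\infty>0$. If in addition $\partial_nf>0$ on $\partial\Om_+$ and $\min_{\partial\Om_-}f>c_{\max}$, then
$$1-\frac{\lambda Z}{\Cp}=e^{-\beta(a+o(1))},\qquad a=\min_{z\in\partial\Om_+}\big(d_{Ag}(z,\partial\Om_-)+f(z)\big)-\min_{\partial\Om_+}f ,$$
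where $d_{Ag}$ is the distance in $\overline S$ with length element $|\nabla f|\,ds$.
\end{proposition}
\begin{proof}
The minimum of $f$ on $K$ is a critical value, so $\min f<\min_{\partial\Om_+}f$. The points of $\cM$ are thus critical and lie in $\Om_-$. Fix $m\in\cM$ and $t>c_{\max}$. The flow of $-\nabla f$ preserves $K$ and sends it in finite time into $\{f<t\}$. The image is path connected and contains $m$. Hence
\begin{equation}\label{e.flow}
\ell\le\max(f,c_{\max})\quad\text{on }K .
\end{equation}
As $f_\Om\ge\min_{\partial\Om_+}f>c_{\max}$ on $\overline\Om$, all the critical points lie in the lake $W$ of $m$. So there is no other lake, and Hypothesis~\ref{h} holds.

The shell has no lakes, so $w=|\nabla f|$ on $\overline S$. For small $r,s>0$, the function $\Psi=f-s\min(\dist(\cdot,K),r)$ satisfies $|\nabla\Psi|\le|\nabla f|$ in $S$, because $\partial_nf>0$ on $\partial\Om_-$. By \eqref{e.path}, $\sigma\ge f+rs/2$ on $\partial\Om_-$. Also $\sigma\ge f_\Om>c_{\max}$. With \eqref{e.flow}, this gives $a_\infty>0$. Hence $a>0$, and (B) holds.

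Under the additional assumptions, the flow preserves $\overline\Om$, so \eqref{e.flow} holds on $\overline\Om$. It follows that $H=\min_{\partial\Om_+}f$, $W=\{f<H\}\cap\Om$, $Z=Z_W(1+\tO(e^{-\beta\kappa}))$ and $b\ge H-c_{\max}$. Moreover $f_*=f$ on $\partial\Om_-$, which gives the formula for $a$. Evaluating \eqref{e.exponents} at an outlet gives $a\le H-\min_{\partial\Om_-}f<b\le\kappa$. We conclude by Theorem~\ref{t.main}(i).
\end{proof}

Thus \eqref{e.LN} and the uniform estimate on the exit point density hold without Hypotheses 3 and 4 of \cite{LN}. In particular, the Morse assumptions, the genericity of the critical values and the inequality $\min_{\partial\Om_-}f-c_{\max}>c_{\max}-\min f$ of \cite[Section 1.2]{LN} are not needed once \eqref{e.hypLN} holds.

\subsection{Identification of the leading terms}

Let $h=2/\beta$ and $d_{f,h}=e^{-f/h}(hd)e^{f/h}$. The eigenvalue studied in \cite{LN} is $2h\lambda$. It is approximated there by
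$$\frac1Z\sum_k\beta_k^2,\qquad\beta_k=-h\int_{\partial\Om_+}e^{-f/h}u_k(n),$$
where $(u_k)$ is an orthonormal basis of the low-lying spectral space of the Dirichlet Witten Laplacian on one-forms in $S$. These forms satisfy $d^*_{f,h}u_k=0$ \cite[Section 3.3]{LN}.

The form $\vartheta=d_{f,h}((q-1)e^{-f/h})=he^{-f/h}dq$ is annihilated by $d_{f,h}$ and $d_{f,h}^*$ in $S$, and its tangential trace vanishes. It therefore belongs to the span of the $u_k$. Stokes' formula gives $\langle\vartheta,u_k\rangle=\beta_k$. Hence
$$\sum_k\beta_ku_k=he^{-f/h}dq,\qquad\sum_k\beta_k^2=2h\Cp .$$
So the eigenvalue formula of \cite[Theorem 2.4]{LN} is \eqref{e.LN}, and its approximation of the differential of the eigenfunction consists in replacing $dv$ by $dq$. The latter is controlled in $L^2$, on the whole domain, by Theorem~\ref{t.main}(ii). In the second case of Proposition~\ref{p.LN}, the remainder $\cO(e^{-c/h})$ in the eigenvalue formula of \cite{LN} is valid for every $c<2a$ and for no $c>2a$.

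\appendix
\section{A lemma of Sard type}\label{s.sard}

The proof below follows the usual proof of Sard's theorem. For related results on Hamilton--Jacobi equations, see \cite{FFR}.

\begin{lemma}\label{l.sard}
Let $\Sigma$ be a Riemannian manifold and let $F\ge0$ be smooth on $\Sigma$. Let $\psi:\Sigma\to\mathbb R$ satisfy $|\psi(x)-\psi(y)|\le\int_\gamma\sqrt F\,ds$ for every smooth path $\gamma$ from $x$ to $y$. Then $\psi(\{F=0\})$ has Lebesgue measure zero.
\end{lemma}
\begin{proof}
We argue by induction on $n=\dim\Sigma$. For $n=0$, the set $\Sigma$ is countable. For $n\ge1$, we may work in a chart. The points where $F$ vanishes to finite order are covered by the countably many hypersurfaces $\{\partial^\alpha F=0,\ \nabla\partial^\alpha F\ne0\}$. The induction hypothesis applies to each of them.

Let $Q$ be a compact cube. If $F$ vanishes to infinite order at $x\in Q$, then $|\psi(y)-\psi(x)|\le C|y-x|^{n+1}$ for all $y\in Q$, with $C$ independent of $x$. Cut $Q$ into $k^n$ equal cubes. The image of the set of such points $x$ is covered by $k^n$ intervals of length $Ck^{-n-1}$. Letting $k\to\infty$ concludes the proof.
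\end{proof}

\end{document}
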